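\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{pb}{Problem}
\newtheorem{definition}{Definition}
\newcommand{\od}{\overrightarrow{diam}}
\newcommand{\osd}{\overrightarrow{sdiam}}
\begin{document}

\title{Oriented diameter of graphs with given domination number and number of cut vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a bridgeless graph with domination number $\gamma$ and at most $c$ cut vertices. Wang and Chen (2025) bounded the oriented diameter of $G$ by $\lceil\frac{7\gamma+1}{2}\rceil$ and its oriented strong diameter by $7\gamma-1$. They asked whether these bounds drop to $3\gamma-1$ and $3\gamma$ when $G$ is 2-connected. We prove the bounds $3\gamma+1+\max\{1,\lceil c/2\rceil\}$ and $6\gamma+c$. Both are sharp for all $\gamma\ge3$ and $0\le c\le\gamma-1$, and they meet the bounds of Wang and Chen at $c=\gamma-1$. In particular, the exact values for 2-connected graphs with $\gamma\ge 3$ are $3\gamma+2$ and $6\gamma$.
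\end{abstract}

\section{Introduction}

Graphs are finite and simple unless called multigraphs. A graph is \emph{bridgeless} if it is connected and remains so after the deletion of any edge; a single vertex is allowed. By a theorem of Robbins \cite{R}, these are exactly the graphs with a strong orientation. In a strong orientation, $\partial(u,v)$ denotes the directed distance from $u$ to $v$. The \emph{strong distance} $sd(u,v)$ is the least number of arcs in a strong subdigraph containing both vertices \cite{CER}. The \emph{oriented diameter} and the \emph{oriented strong diameter} of $G$ are
$$\od(G)=\min\max_{u,v}\partial(u,v),\qquad \osd(G)=\min\max_{u,v}sd(u,v),$$
with the minima taken over all strong orientations of $G$.

Chv\'atal and Thomassen \cite{CT} showed that the largest oriented diameter of a bridgeless graph of diameter $d$ lies between $\frac12d^2+d$ and $2d^2+2d$. Ai et al.\ \cite{A} recently proved that the lower bound is correct up to an additive constant.

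A set $D\subseteq V(G)$ is \emph{dominating} if every vertex outside $D$ has a neighbor in $D$, and the domination number $\gamma(G)$ is the least size of such a set. Fomin, Matamala, Prisner and Rapaport \cite{FM} found the first bound on $\od(G)$ that is linear in $\gamma(G)$. Kurz and L\"atsch \cite{KL} obtained $4\gamma(G)$ and conjectured the optimal bound, which Wang and Chen then proved. For connected and distance domination, see \cite{DMR}.

\begin{thm}[Wang and Chen \cite{WC}]\label{WC}
If $G$ is bridgeless and $\gamma(G)=\gamma$, then $\od(G)\le\lceil\frac{7\gamma+1}{2}\rceil$ and $\osd(G)\le7\gamma-1$. Both bounds are sharp.
\end{thm}

The known extremal graphs are chains of small blocks, which led to the following question.

\begin{pb}[Wang and Chen \cite{WC}]\label{pb}
Does every 2-connected graph $G$ with $\gamma(G)=\gamma$ satisfy $\od(G)\le3\gamma-1$ and $\osd(G)\le3\gamma$?
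\end{pb}

In this paper, we determine exactly how both bounds of Theorem \ref{WC} depend on the cut vertices.

\begin{thm}\label{main}
Let $G$ be a bridgeless graph with a dominating set $D$ of size $\gamma$, and suppose that at most $c$ cut vertices of $G$ lie outside $D$. Then
$$\od(G)\le3\gamma+1+\max\{1,\lceil c/2\rceil\}.$$
\end{thm}

\begin{thm}\label{main2}
Under the same assumptions, $\osd(G)\le6\gamma+c$.
\end{thm}

\begin{thm}\label{sharp}
For all $\gamma\ge3$ and $0\le c\le\gamma-1$, each of these two bounds is attained by a bridgeless graph with domination number $\gamma$ and exactly $c$ cut vertices.
\end{thm}

At $c=\gamma-1\ge1$ our bounds equal those of Theorem \ref{WC}, which remains the bound to use for larger $c$. So both maxima are now known for graphs with domination number $\gamma\ge3$ and at most $c$ cut vertices, for every $c$. The case $c=0$ answers both parts of Problem \ref{pb} in the negative and supplies the correct values.

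\begin{cor}
Every 2-connected graph $G$ with $\gamma(G)=\gamma$ satisfies $\od(G)\le3\gamma+2$ and $\osd(G)\le6\gamma$. Both bounds are sharp for every $\gamma\ge3$.
\end{cor}

The extremal graphs are as follows. Put $N=10\gamma$. An \emph{end fan} at a vertex $x$ is a path on $2N$ new vertices, all adjacent to $x$, whose first vertex is also joined to an old neighbor of $x$. In a \emph{linking fan}, the last vertex is joined to a second old neighbor of $x$. We always choose old neighbors that have degree 2 before any fan is added.

\begin{itemize}
\item The graph $G_{\gamma,c}$. Take vertices $x_1,\dots,x_\gamma$ and join each $x_i$ to $x_{i+1}$ by a \emph{link}. Exactly $c$ links are those of Kurz and L\"atsch \cite{KL}: a triangle $x_ia_ia_i'$ together with a 4-cycle in which $a_i$ and $x_{i+1}$ are opposite. Every other link is a 6-cycle in which $x_i$ and $x_{i+1}$ are opposite. Add end fans at $x_1$ and $x_\gamma$. At every other $x_i$, add a linking fan between its two links.
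\item The graph $\Theta_\gamma$. Join two vertices $s,t$ by the three paths
$$P_1=sx_1a_1t,\qquad P_2=sa_2x_2t,\qquad P_3=s\,a_3x_3a_3'\cdots a_\gamma x_\gamma a_\gamma'\,t,$$
and add an end fan at every $x_i$.
\end{itemize}

We prove Theorem \ref{main} by induction. As in \cite{KL,WC}, we first subdivide edges so that the dominating vertices have disjoint closed neighborhoods. To reach the coefficient 3, we simplify pieces of the graph that are attached at only two vertices. One such step may lose 2 on pairs inside the piece, but it gains 2 on pairs outside. We therefore treat two pieces at once. A cut vertex costs 1, but only in one direction, and we record this cost by a mark until it can be paired with another.

\section{Unavoidable structures in admissible pairs}

A pair $(G,D)$ is \emph{admissible} if $G$ is bridgeless, $D$ is a nonempty independent set, and every vertex has at most one neighbor in $D$. The vertices of $D$ are \emph{dominating}, their neighbors are \emph{dominated}, and all other vertices are \emph{free}. The edge joining a dominated vertex to $D$ is its \emph{spoke}. Put
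$$\beta=3|D|+\#\{\text{free vertices}\},\qquad c=\#\{\text{cut vertices outside }D\}.$$
The \emph{cycle rank} of $G$ is $|E(G)|-|V(G)|+1$.

Let $D$ be a dominating set of a bridgeless graph. Following \cite{KL}, subdivide twice each edge inside $D$, and for each $v\notin D$ subdivide once all but one of the edges from $v$ to $D$. The result is an admissible pair with no free vertex and with the same cut vertices. Each of its strong orientations induces one of the original graph, with no larger distances or strong distances. So it suffices to prove Theorems \ref{main} and \ref{main2} for such pairs. Free vertices arise only during the induction.

\begin{definition}
A subgraph is \emph{closed} if it contains the spoke of each of its dominated vertices. For a connected closed subgraph $H$, form $S(G/H)$ as follows. Delete the edges with both ends in $V(H)$, subdivide once each edge leaving $V(H)$ at a non-dominating vertex, and identify $V(H)$ to a new dominating vertex $h$.
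\end{definition}

This operation comes from \cite{WC}. It gives an admissible pair in which the vertices outside $H$ keep their types. Every cut vertex of $S(G/H)$ other than $h$ is a cut vertex of $G$.

\begin{lem}\label{cycle}
Every admissible pair with at least one edge contains a closed cycle.
\end{lem}

\begin{proof}
We may assume that there is no free vertex: otherwise put each free vertex into $D$ and subdivide each of its edges next to it. Replace every $x\in D$ by a clique with one vertex for each spoke at $x$. The spokes now form a perfect matching containing no bridge. Kotzig's theorem \cite{K} states that a unique perfect matching of a graph contains a bridge. Hence there is a cycle alternating between spokes and other edges. In $G$ it becomes a closed trail that visits each dominated vertex at most once, and then uses its spoke. Any cycle in this trail is closed.
\end{proof}

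The next lemma is a variant of the lemma on alternative subgraphs in \cite{WC}, rooted at a dominated vertex.

\begin{lem}\label{alt}
Every dominated vertex $a$ lies in a closed bridgeless subgraph $H_0$ in which all dominating vertices have degree 2. The vertices of $H_0$ contribute exactly $|V(H_0)|$ to $\beta$.
\end{lem}

\begin{proof}
The second assertion follows from the first. We use induction on the cycle rank. Take a closed cycle $C$. If $a\in V(C)$, we are done. Otherwise let $H'$ be such a subgraph for $a$ in $S(G/C)$. If $h\notin V(H')$, take $H_0=H'$.

If $h\in V(H')$, its two edges in $H'$ correspond to edges of $G$ leaving $C$ at vertices $p,q$, possibly equal. Undo the subdivisions. If $p,q\notin D$, replace $h$ by $C$. If, say, $p\in D$, replace $h$ by a $(p,q)$-path of $C$, chosen to contain the spoke of $q$ when $q$ is dominated. In both cases the result is as required.
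\end{proof}

Suppose that $G$ is neither a single vertex nor a cycle. Its \emph{branch vertices} are those of degree at least 3. They divide $G$ into \emph{threads}: paths or cycles whose ends are branch vertices and whose interior vertices have degree 2. Let $K$ be the multigraph with the branch vertices as vertices and the threads as edges. We identify subgraphs of $K$ with the corresponding subgraphs of $G$.

A multigraph is \emph{nonseparable} if it is connected and has no loop and no cut vertex. A \emph{2-separation} of it is a partition of its edges into two subgraphs $A,B$, each with at least two edges, that share exactly two vertices $p,q$. We use two standard facts. First, $A+pq$ and $B+pq$ are again nonseparable. Second, a nonseparable multigraph with at least four edges and no 2-separation is simple and 3-connected.

\begin{definition}
A \emph{lobe} with \emph{terminals} $s\ne t$ is a subgraph $H$ of $K$ with at least two threads such that

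(1) $H+st$ is nonseparable;

(2) each branch vertex of $H$ other than $s,t$, called an \emph{inner} vertex, has all its threads in $H$;

(3) $K$ has an $(s,t)$-path using no thread of $H$.
\end{definition}

\begin{lem}\label{lobes}
(1) If $H$ is a minimal lobe, then $H$ consists of two parallel threads, or $H+st$ is simple and 3-connected.

(2) If $K$ has no loop, then $K$ has two edge-disjoint lobes, or consists of three parallel threads, or is simple and 3-connected.

(3) If $K$ has exactly one loop, then $K$ has a lobe.
\end{lem}

\begin{proof}
(1) If $H$ has only two threads, they are parallel, since inner vertices have degree at least 3. Otherwise $H+st$ has at least four edges. It has no 2-separation, as the side avoiding the added edge would be a smaller lobe.

(2), (3) Let $B$ be a loopless block of $K$ that meets the rest of $K$ in a single vertex $v$. Deleting from $B$ a thread $vv'$ gives a lobe with terminals $v,v'$. This proves (3), and it proves (2) when $K$ has a cut vertex. If $K$ is nonseparable, then both sides of any 2-separation are lobes, and (2) follows.
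\end{proof}

If a lobe $H$ is replaced by a graph $H'$ with the same terminals such that $H'+st$ is 2-connected, then the block containing it stays 2-connected. So the graph stays bridgeless and gains no cut vertex.

Call a thread \emph{removable} if deleting its edges and interior vertices leaves a bridgeless graph with no new cut vertex. Loops and the threads of a minimal lobe are removable. So are all threads when $K$ consists of three parallel threads or is simple and 3-connected.

\section{Oriented diameter, domination number and cut vertices}

Let $(G,D)$ be admissible, and let $M\subseteq D$ be a set of \emph{marked} vertices. A \emph{signed orientation} is a strong orientation of $G$ together with a sign for each marked vertex. Define weights
$$(\pi^+(v),\pi^-(v))=\begin{cases}(0,0)&\text{if }v\notin D,\\(2,2)&\text{if }v\in D\setminus M,\\(3,2)&\text{if $v\in M$ is positive},\\(2,3)&\text{if $v\in M$ is negative}.\end{cases}$$
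The weight 2 plays the role of the pendant triangles in \cite{KL,WC}. Put
$$w(u,v)=\pi^+(u)+\partial(u,v)+\pi^-(v),\qquad\kappa=c+|M|,\qquad\Phi=\beta+1+\max\{1,\lceil\kappa/2\rceil\}.$$
A signed orientation is \emph{good} if $w(u,v)\le\Phi$ for all $u,v$, including $u=v$. Reversing all arcs and all signs preserves goodness. Theorem \ref{main} follows from the case $M=\emptyset$ of the next result.

\begin{thm}\label{weighted}
For every admissible pair $(G,D)$ and every $M\subseteq D$, there is a good signed orientation.
\end{thm}

\noindent\textbf{Proof of Theorem \ref{weighted}.}
Take a counterexample with minimum cycle rank, then minimum order, then minimum $|M|$.

Whenever we construct a smaller instance $G'$, the symbols $\partial'$ and $w'$ refer to a good signed orientation of $G'$. Common edges and common marked vertices of $G$ and $G'$ keep their directions and signs, and edges not mentioned are directed arbitrarily. We shall always have $\kappa'\le\kappa$, so that $\Phi'+(\beta-\beta')\le\Phi$. Note that a path whose interior vertices have degree 2 is a directed path in any strong orientation.

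Suppose that $x$ is a dominating vertex of degree 2 in $G'$, and let $L$ be the length of a shortest directed cycle through $x$. Then $x$ and one of its neighbors form an ordered pair of weight $L-1+\max\{\pi^+(x),\pi^-(x)\}$. Hence
\begin{equation}\label{cyc}
L\le\Phi'-1,\quad\text{and}\quad L\le\Phi'-2\ \text{ if $x$ is marked in $G'$}.
\end{equation}

We have $|M|\le2$. Otherwise unmark two vertices, so that $\Phi'=\Phi-1$, and afterwards make both positive. Also, $G$ is not a single vertex, as $\Phi\ge5$. Nor is $G$ a cycle: it would have length $\beta$, and making all marks positive gives $w\le\beta+2$. So $K$ is defined.

\begin{claim}\label{free}
No free vertex is adjacent to a dominated vertex of degree 2.
\end{claim}

\begin{proof}
Otherwise there is a path $yap$ with $y\in D$, $a$ of degree 2 and $p$ free. Replace it by the edge $yp$, so that $\beta'=\beta-1$. We may assume $y\to p$, and we direct the path accordingly. Old distances grow by at most 1. For each old vertex $v$ we have $w(a,v)\le w'(p,v)+1$ and $w(v,a)\le w'(v,y)$. So the orientation is good, a contradiction.
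\end{proof}

A thread with an interior dominating vertex is called a \emph{petal}. By Claim \ref{free}, a petal contains no free vertex, even as an end.

\begin{claim}\label{removable}
Every removable thread is a spoke or a petal.
\end{claim}

\begin{proof}
Let $T$ be a removable thread of another kind, and delete it. Suppose that all of its $m\ge0$ interior vertices are free. Then $\beta'=\beta-m$, and either direction of $T$ gives $w\le\Phi'+m$.

Otherwise, by Claim \ref{free}, either $T=yaa'y'$ with $y,y'\in D$, or $T=yat$ with $y\in D$ and $t$ dominated. In the latter case we may assume that the spoke of $t$ leaves $t$. Direct $T$ away from $y$. Each interior vertex of $T$ is then at directed distance at most 2 from $D$ and to $D$, so $w\le\Phi'$.
\end{proof}

\begin{claim}\label{core}
Every petal has exactly one interior dominating vertex. This vertex is marked if the petal has a dominating end.
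\end{claim}

\begin{proof}
Otherwise some petal contains a path $ya_1a_2xa_3$ with $x,y\in D$ and $a_1,a_2,x$ of degree 2, such that either $x$ is unmarked, or both $x,y$ are marked and of degree 2. Replace this path by the edge $ya_3$, so that $\beta'=\beta-3$. Assume $y\to a_3$ and direct the path accordingly. If $x$ is marked, give it the sign of $y$.

Put $I=\{a_1,a_2,x\}$. Distances between vertices outside $I$ grow by at most 3. If $u\notin I$ and $v\in I$, then $w(u,v)\le w'(u,y)+3$. If $u\in I$ and $v\notin I$, then $w(u,v)\le w'(a_3,v)+3$ unless $u=x$ is positive. In that case $w(x,v)=w'(y,v)$ for $v\ne y$.

The remaining pairs lie on a directed cycle of length $L+3$, where $L=1+\partial'(a_3,y)\le\Phi'-1$. If $x$ is unmarked, they have weight at most $L+4$. If $x$ is marked, they have weight at most $L+5$, and $L\le\Phi'-2$ by (\ref{cyc}). Thus $w\le\Phi'+3$.
\end{proof}

We call this vertex the \emph{core} of the petal. It divides the petal into two \emph{arms}. If the petal is not a loop, then an arm has length 1 when its end is dominated by the core, length 2 when its end is dominated by another vertex, and length 3 when its end is dominating.

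\begin{claim}\label{long}
Let $T$ be a removable petal with ends $y\in D$ and $t$. Then $t$ is dominated by a vertex other than $y$. Moreover, some thread at $t$ is neither a spoke nor a petal with distinct ends.
\end{claim}

\begin{proof}
Let $x$ be the core of $T$, which is marked, and let $\ell$ be the length of its arm at $t$. Form $G'$ by deleting $T$ if $\ell\ge2$, and by replacing $T$ with the edge $yt$ if $\ell=1$. Then $\beta'=\beta-3$, and we may mark one more vertex of $G'$. For $p\in V(G')$ put
$$e^+(p)=\max_v\{\partial'(p,v)+\pi^-(v)\},\qquad e^-(p)=\max_u\{\pi^+(u)+\partial'(u,p)\}.$$
Here $u,v$ range over $V(G')$ and carry their weights in $G$, which do not exceed those in $G'$. Directing $T$ from $y$ to $t$ (in agreement with the edge $yt$ if $\ell=1$) is good provided that
\begin{equation}\label{ins}
e^-(y)+\pi^-(x)\le\Phi',\qquad\pi^+(x)+\ell+e^+(t)\le\Phi'+3,\qquad\ell+\partial'(t,y)\le\Phi'-2.
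\end{equation}
Indeed, old distances grow by at most 3, and the first two conditions cover the pairs with one vertex interior to $T$. Two interior vertices lie on a directed cycle of length at most $\Phi'+1$ by the third condition. The mirror image of (\ref{ins}) applies to the opposite direction of $T$.

If $t\in D$, mark $y$ and assume that it is negative. Then (\ref{ins}) holds with $x$ negative. If $t$ is dominated by $y$, mark $y$ and assume $t\to y$. Then $e^+(t)\le1+e^+(y)$, and (\ref{ins}) holds when $x$ has the sign of $y$. This proves the first assertion.

Suppose that the second assertion fails. Then $t$ has a petal $Q\ne T$ whose arm at $t$ is a path $tax'$ of length 2. If such a petal leaves $t$, then
\begin{equation}\label{out}
\pi^+(u)+\partial'(u,t)\le\begin{cases}w'(u,x')-4\le\Phi'-4&\text{for }u\notin\{a,x'\},\\ \pi^+(x')+L-2&\text{for }u\in\{a,x'\},\end{cases}
\end{equation}
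where $L$ is the length of a shortest directed cycle through $x'$. So $e^-(t)\le\Phi'-1$ by (\ref{cyc}). Symmetrically, if it enters $t$, then $e^+(t)\le\Phi'-1$.

Let $\ell=2$. Mark $x'$ if it is unmarked in $G$, and mark $y$ otherwise. Assume that $Q$ leaves $t$. Then $L\le\Phi'-2$ and $\partial'(y,t)\le\Phi'-6$. There are three possibilities.
\begin{itemize}
\item If $\pi^+(x')=2$ in $G$, then $e^-(t)\le\Phi'-2$ by (\ref{out}). Direct $T$ from $t$ to $y$ and make $x$ negative.
\item If $x'$ is positive in $G$ and $y$ is positive in $G'$, direct $T$ from $t$ to $y$ and make $x$ positive.
\item If $x'$ is positive in $G$ and $y$ is negative in $G'$, then $e^+(t)\le2+e^+(x')\le\Phi'-1$ and $\partial'(t,y)\le2+\partial'(x',y)\le\Phi'-4$. Direct $T$ from $y$ to $t$ and make $x$ negative.
\end{itemize}
In each case (\ref{ins}) or its mirror image holds.

Let $\ell=1$, and assume $y\to t$. The other threads at $t$, at least two in number, are petals with arms of length 2 at $t$. If one of them enters $t$, then $e^+(t)\le\Phi'-1$, and (\ref{ins}) holds with $x$ positive. Otherwise (\ref{out}), applied to two of them, gives $e^-(t)\le\Phi'-4$. Since $yt$ is the only arc entering $t$, we get $\pi^+(u)+\partial'(u,y)\le\Phi'-5$ for all $u\ne t$. Taking for $u$ an out-neighbor of $t$ gives $\partial'(t,y)\le\Phi'-4$. So (\ref{ins}) holds again.
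\end{proof}

The next claim trades a cut vertex for a mark.

\begin{claim}\label{loop}
If $K$ has a loop, then its core is marked and $c=|M|=1$. In particular, $K$ has at most one loop.
\end{claim}

\begin{proof}
By Claims \ref{removable} and \ref{long}, a loop $C$ is a petal attached at a dominated cut vertex $a$. Let $x$ be its core. Then $C$ is a triangle, or a 4-cycle with $x$ opposite to $a$. Put $\delta=1$ if $x$ is marked and $\delta=0$ otherwise. Suppose that the claim fails for $C$, so that $\delta=0$ or $\kappa\ge3$.

If $C$ is a triangle, direct it cyclically with $a\to x$, and put $H_0=\{a\}$ and $n=0$.

If $C$ is a 4-cycle, direct it cyclically. Apply Lemma \ref{alt} to $a$, in the graph with the loop deleted, to get $H_0$, and put $n=|V(H_0)|$. We orient $H_0$ strongly so that
\begin{equation}\label{toa}
\partial(p,a)\le n-2\quad\text{for all }p\in D\cap V(H_0).
\end{equation}
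To do this, start with a strong orientation in which the spoke $ya$ enters $a$. If every dominating vertex is within distance $n-2$ from $a$, reverse the orientation. Otherwise a directed Hamiltonian path starts at $a$. It ends at $y$, whose only out-neighbor is $a$, so it extends to a directed Hamiltonian cycle. The successor of $a$ on this cycle is not dominating, and (\ref{toa}) follows.

In both cases let $H=H_0\cup C$. Make the marks in $H_0$ positive, and make $x$ negative if it is marked. Let $\varepsilon(p)$ be 0 for $p\in D$ and 1 otherwise. For $u,v\in V(H)$ and $p,q\in V(H_0)$ we have
\begin{equation}\label{H}
\begin{aligned}
\pi^+(u)+\partial(u,q)-\varepsilon(q)&\le n+3,&\qquad\partial(p,q)&\le n,\\
\partial(p,v)+\pi^-(v)-\varepsilon(p)&\le n+2+\delta,&w(u,v)&\le n+5+\delta.
\end{aligned}
\end{equation}
This is immediate for the triangle. For the 4-cycle, use (\ref{toa}), the bound $n-1$ on all distances in $H_0$, and the bounds $\pi^+(u)+\partial(u,a)\le4$ and $\partial(a,v)+\pi^-(v)\le4+\delta$ for $u,v\in V(C)$.

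Let $G'=S(G/H)$. Then $\beta'=\beta-n$ and $c'\le c-1$. If $\delta=0$, mark $h$ and assume that it is positive. If $\delta=1$, leave $h$ unmarked, so that $\kappa'\le\kappa-2$. In either case
$$\Phi'+n+\delta\le\Phi,\qquad\pi^+(h)=3-\delta,\qquad\pi^-(h)=2.$$
Combine the orientations of $G'$ and $H$. Each edge leaving $H$ does so at some $p\in V(H_0)$ and was subdivided $\varepsilon(p)$ times. Hence (\ref{H}) and $\Phi'\ge5$ give $w\le\Phi'+n+\delta$ for all pairs, a contradiction.
\end{proof}

We turn to the 3-connected pieces. Let $R$ be a minimal lobe for which $R+st$ is 3-connected, or let $R=K$ if $K$ is simple and 3-connected. In the latter case all branch vertices are called inner. By Claims \ref{removable} and \ref{long}, every thread of $R$ is a spoke or a petal, and a petal of $R$ with a dominating end has a dominated terminal as its other end.

A \emph{claw} of $R$ consists of an inner dominated vertex $z$ whose spoke $yz$ is a thread, together with the petals $T_1,\dots,T_k$ at $z$, where $k\ge2$. Let $T_i$ have core $x_i$ and other end $t_i$. The vertices $t_i$ are distinct and dominated, so the arm at $t_i$ has length $\ell_i\in\{1,2\}$.

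To \emph{delete the claw}, remove the set $I$ consisting of $z$ and the interior vertices of all $T_i$, and mark $y$ if some $x_i$ was marked. Deleting a vertex from a 3-connected graph leaves it 2-connected, so the resulting graph $G'$ is bridgeless and has no new cut vertex. Each $t_i$ with $\ell_i=1$ becomes free. Thus $\beta$ drops by
$$b=\sum_{i=1}^k(\ell_i+1),\qquad\text{and}\quad b\ge\ell_i+3\ \text{ for every }i.$$

Put the claw back with $y\to z$ and with every $T_i$ directed away from $z$. For $u,v\in I$ with $u\in T_i$ and $v\in T_j$,
\begin{equation}\label{claw0}
\pi^+(u)+\partial(u,t_i)\le\pi^+(x_i)+\ell_i,\qquad\partial(y,v)+\pi^-(v)\le3+\pi^-(x_j).
\end{equation}
So, whatever the signs of the $x_i$, every pair with a vertex outside $I$ has weight at most $\Phi'+b$. If $y$ is unmarked or negative in $G'$, and all marked $x_i$ are made negative, then (\ref{claw0}) gives
\begin{equation}\label{claw1}
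w(u,v)\le\begin{cases}w'(t_i,v)+\ell_i+2&\text{if }u\in I\cap T_i,\ v\notin I,\\ w'(u,y)+3&\text{if }u\notin I,\ v\in I,\\ w'(t_i,y)+\ell_i+5&\text{if }u\in I\cap T_i,\ v\in I.\end{cases}
\end{equation}
If $y$ is positive, the opposite orientation and signs on the claw give the mirror image of (\ref{claw1}).

\begin{claim}\label{claw}
Every claw has $k=2$. Moreover, consider the petals of $R$ that remain after the claw is deleted. In a good signed orientation of $G'$, the vertices $t_1,t_2$ cannot both have an entering petal, and they cannot both have a leaving petal.
\end{claim}

\begin{proof}
If $k\ge3$, then $b\ge\ell_i+5$, and (\ref{claw1}) gives a good orientation of $G$. So $k=2$.

By symmetry, suppose that each $t_i$ has an entering petal, with an arm of length $\ell_i'$ at $t_i$. The weight from the core of this petal to $y$ shows that $\partial'(t_i,y)\le\Phi'-4-\ell_i'\le\Phi'-5$. Give all marked $x_i$ the same sign. By (\ref{claw0}), a pair in $I$ starting on $T_i$ has weight at most $8+\ell_i+\partial'(t_i,y)\le\Phi'+b$, a contradiction.
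\end{proof}

\begin{claim}\label{reduce}
Every minimal lobe $H$ can be replaced by a graph $H'$ with the same terminals, giving an admissible instance $G'$ with smaller cycle rank and $\kappa'\le\kappa$, so that the following holds. Put $I=V(G)\setminus V(G')$ and $b=\beta-\beta'$. Every signed orientation of $G'$, good or not, yields one of $G$ in which, for all $u,v$,
\begin{equation}\label{red}
w(u,v)\le w'(u',v')+b-2+2i\quad\text{for some }u',v'.
\end{equation}
Here $i\in\{0,1,2\}$ counts the entries of $(u,v)$ lying in $I$. An entry outside $I$ is unchanged in $(u',v')$, and an entry in $I$ is replaced by a vertex of $H'$.
\end{claim}

\begin{proof}
If $H$ has a claw, delete it and use (\ref{claw1}).

Suppose that $H$ has no claw. We show that all its threads are petals and all its inner vertices are dominated. If $H$ consists of two parallel threads, this follows from Claims \ref{removable} and \ref{long}. Otherwise an inner dominating vertex would have an inner neighbor in $K$, and the thread between them could be neither a spoke nor a petal. So all inner vertices are dominated. Every thread has an inner end, so none is a spoke.

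Let $H$ have $m$ inner vertices and $k$ petals. Each terminal lies on at least two of the petals, so $2k\ge3m+4$. Let $d_s,d_t$ be the lengths of the shortest arms of $H$ at $s,t$. Every arm of $H$ at $s$ or $t$ has length at most $d_s+1$ or $d_t+1$, respectively. Let $H'$ be a single new petal with core $h$ and arms of lengths $d_s,d_t$. Mark $h$ if some core of $H$ is marked. Then
$$b=3k-3\ge4m+3.$$

Say $H'$ is directed from $s$ to $t$. Since $H+st$ is nonseparable, $H$ has an acyclic orientation in which every edge lies on a directed $(s,t)$-path; it comes from an $st$-numbering \cite{LEC}. Use this orientation, and give each marked core the sign of $h$.

Cut a directed path of $H$ at its cores. A piece containing an inner vertex has length at most 4. A piece containing $s$ or $t$ has length at most $d_s+1$ or $d_t+1$. Any other piece has length at most 2 and contains an end of the path of weight 0.

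In particular, an $(s,t)$-path beginning with a shortest arm has length at most $d_s+d_t+4m+1$. Also, $\pi^+(u)+\partial(u,t)\le\pi^+(h)+d_t+4m+1$ for $u\in I$, and symmetrically for paths from $s$. Taking $h$ in place of an entry in $I$, we obtain
\begin{equation}\label{half}
w(u,v)\le w'(u',v')+4m+1\le w'(u',v')+b-2\qquad\text{if }i\le1.
\end{equation}

Now let $u,v\in I$, and take directed paths in $H$ from $u$ to $t$ and from $s$ to $v$. If they meet, then $H$ has a directed $(u,v)$-path avoiding $s$ and $t$, so $w(u,v)\le w'(h,h)+4m$. Otherwise they have at most $m$ inner vertices in total, so
$$w(u,v)\le\pi^+(h)+\pi^-(h)+L+4m+2,\qquad\text{where }L=d_s+d_t+\partial'(t,s).$$
The vertex $h$ and one of its neighbors form a pair of weight $\pi^+(h)+\pi^-(h)+L-3$ in $G'$. Since $4m+5\le b+2$, this proves (\ref{red}).
\end{proof}

The replacement in Claim \ref{reduce} and its estimates are local. They remain valid after the graph outside $H$ has been changed, even if a terminal has become free or marked.

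By Lemma \ref{lobes} and Claim \ref{loop}, one of the following four cases occurs.

\medskip\noindent\textbf{Case 1.} $K$ has two edge-disjoint lobes.

We may take both lobes to be minimal. Apply Claim \ref{reduce} to each, with parameters $I_1,b_1$ and $I_2,b_2$, and let $G'$ be the final graph. Neither $I_j$ meets the other lobe or its replacement. So using (\ref{red}) twice gives
$$w(u,v)\le\Phi'+b_1+b_2-4+2(i_1+i_2)\le\Phi'+b_1+b_2\le\Phi,$$
because $i_1+i_2\le2$.

\medskip\noindent\textbf{Case 2.} $K$ has a loop $C$.

Let $C$ have end $a$ and core $x$. By Claim \ref{loop}, $M=\{x\}$, $c=1$ and $\Phi=\beta+2$. Take a minimal lobe $H$. By Claim \ref{core}, no petal of $H$ has a dominating end.

We first show that if $H$ has a claw, then it has one with $(\ell_1,\ell_2)\ne(1,1)$. Suppose that a claw at $z$ has $\ell_1=\ell_2=1$. Then all threads of $H$ at $t_1$ and $t_2$ are petals. Each $t_i$ keeps one of them when the claw is deleted, and an inner $t_i$ has both an entering and a leaving petal in any strong orientation. By Claim \ref{claw}, $t_1$ and $t_2$ are therefore the terminals. So $y$ is inner, and another spoke $yz'$ gives a second claw. This claw cannot also have type $(1,1)$, since its cores would then dominate the terminals too. From now on we choose a claw with $\ell_2=2$, if $H$ has any claw.

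Let $G_1$ be $G$ with the loop deleted. Then $\beta_1=\beta-2$ if $C$ is a triangle, and $\beta_1=\beta-3$ if $C$ is a 4-cycle. Reduce $H$ in $G_1$ by Claim \ref{reduce}, obtaining $G'$ with no marks and with $\Phi'=\beta_1-b+2$. We claim that $G_1$ has a strong orientation with
\begin{equation}\label{root}
w_1(u,v)\le\beta_1+4,\qquad w_1(u,a)\le\beta_1,\qquad w_1(a,u)\le\beta_1\qquad\text{for all }u,v.
\end{equation}
The first bound follows from (\ref{red}), and so do the others when $u\notin I$. For $u\in I$ they follow from (\ref{half}) or (\ref{claw1}), with one exception: the pair $(u,a)$ when $(\ell_1,\ell_2)=(1,2)$ and $u\in T_2$. Here $b=5$, and it suffices to have $w'(t_2,a)\le\Phi'-1$. This is trivial if $t_2=a$. Otherwise $t_2$ is dominated in $G'$, and the bound holds once we assume, by reversing $G'$ beforehand if necessary, that its spoke leaves $t_2$.

Now direct $C$ cyclically, with $a\to x$ if it is a triangle, and make $x$ negative. For $u\in V(C)$, both $w(u,a)$ and $w(a,u)$ are at most 4 for the triangle and at most 5 for the 4-cycle. Pairs within $C$ have weight at most $6\le\beta$. So (\ref{root}) gives $w\le\beta+2$ for all pairs.

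\medskip\noindent\textbf{Case 3.} $K$ consists of three parallel threads.

By Claims \ref{removable} and \ref{long}, the threads are petals $T_1,T_2,T_3$, with cores $x_1,x_2,x_3$, and their ends $s,t$ are dominated. Thus $\Phi=11$. Let $x_1$ dominate $s$. Direct $T_1$ from $t$ to $s$, and $T_2,T_3$ from $s$ to $t$. Both directed cycles have length at most 7, so pairs on a common cycle have weight at most 10. For any other pair, with $u\in T_i$ and $v\in T_j$, we have $\{i,j\}=\{2,3\}$ and $w(u,v)\le w(x_i,x_j)$.

If $x_1$ also dominates $t$, then $\partial(x_2,x_3)=\partial(x_3,x_2)=6$, and we make all marks positive. Otherwise let $x_2$ dominate $t$. Since $|M|\le2$ and the roles of $(s,T_1)$ and $(t,T_2)$ can be exchanged, we may assume that $x_2,x_3$ are not both marked. Now $\partial(x_2,x_3)=6$ and $\partial(x_3,x_2)=7$. Make $x_2$ positive if it is marked, and $x_3$ negative if it is marked. In each case $w\le11$.

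\medskip\noindent\textbf{Case 4.} $K$ is simple and 3-connected.

Here no petal has a dominating end. Suppose first that all threads are petals. Let $K$ have $m$ vertices and $k\ge\lceil3m/2\rceil$ threads, so that $\Phi=3k+2$. Make all marks positive. Cutting paths at their cores, as in Claim \ref{reduce}, shows that every strong orientation has $w\le4m+5$. This is at most $\Phi$ if $m\ge5$.

If $m=4$, then $K=K_4$ and $\Phi=20$. Label $K$ so that the core of $v_1v_2$ dominates $v_1$, and use the directions
$$v_1\to v_2\to v_3\to v_4\to v_1,\qquad v_3\to v_1,\qquad v_4\to v_2.$$
Distances between branch vertices are at most 11, so $w\le5+11+4=20$.

Suppose now that some thread is a spoke $yz$, with $y\in D$. Then every thread at $y$ is a spoke and determines a claw. If possible, choose $z$ so that $y$ has a neighbor $a\notin\{z,t_1,t_2\}$. Delete the claw at $z$.

Each $t_i$ keeps a petal. By Claim \ref{claw}, one of $t_1,t_2$ has only entering petals and the other has only leaving petals. As the orientation is strong, the spoke of each $t_i$ is a thread of $G$. So all arms at $t_1,t_2$ have length 2, and $b=6$. We show that, after a reversal if necessary,
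\begin{equation}\label{last}
\partial'(t_i,y)\le\Phi'-3\qquad(i=1,2).
\end{equation}

If $a$ exists, assume $a\to y$. If some petal leaves $a$, then the weight from $t_i$ to its core gives $\partial'(t_i,a)\le\Phi'-4$, and (\ref{last}) follows. Otherwise $ay$ is the only arc leaving $a$. The weight from the core of a petal at $a$ to $t_i$ then gives $\partial'(y,t_i)\le\Phi'-5$, and we reverse the orientation.

If no choice of $z$ provides $a$, then $y$ has three neighbors, which are mutually adjacent and of degree 3 in $K$. So $K=K_4$ and $G'$ is a 6-cycle. Then $\Phi'\ge8$, and (\ref{last}) holds again.

Label the ends so that $t_2$ has an entering petal. Then $\partial'(t_2,y)\le\Phi'-6$. Put the claw back as in (\ref{claw0}), with $x_1$ negative and $x_2$ positive whenever they are marked. Only the pairs $u,v\in I$ need checking.
\begin{itemize}
\item If $u\in T_2$, then $w(u,v)\le5+(\Phi'-6)+6$.
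\item If $u\in T_1$ and $v\in T_2$, then $w(u,v)\le4+(\Phi'-3)+5$.
\item If $u,v\in T_1$, they lie on a directed cycle of length at most $\Phi'+2$, so $w(u,v)\le\Phi'+4$.
\end{itemize}
Thus $w\le\Phi'+6\le\Phi$.

\medskip
In every case $G$ has a good signed orientation. This contradiction proves Theorem \ref{weighted}, and with it Theorem \ref{main}. \hfill$\blacksquare$

\section{Oriented strong diameter, domination number and cut vertices}

\begin{lem}\label{small}
If $(G,D)$ is admissible and has no free vertex, then $D$ lies in a bridgeless subgraph with at most $6(|D|-1)+c$ edges.
\end{lem}

\begin{proof}
We use induction on the cycle rank; a single vertex is trivial. Take a closed cycle $C$ by Lemma \ref{cycle}. It has $r\ge1$ dominating vertices and $3r$ edges.

If $r\ge2$, apply induction to $S(G/C)$, undo the subdivisions and replace $h$ by $C$. This adds at most $3r\le6(r-1)$ edges, as required. So let $C$ be a triangle $yaa'$ with $y\in D$.

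Suppose that $a$ or $a'$ is a cut vertex. Then $S(G/C)$ has at most $c-1$ cut vertices outside its dominating set. Let $H'$ be the subgraph given by induction, and let it contain $j$ of the new subdividing vertices. If $j\le1$, then $H'$ is a copy of a subgraph of $G$, with $y$ in place of $h$ and with $a$ or $a'$ in place of the subdividing vertex. If $j\ge2$, undo the subdivisions and replace $h$ by $C$. This adds $3-j\le1$ edges.

Suppose that neither $a$ nor $a'$ is a cut vertex. A bridge or a new cut vertex of $G-aa'$ must separate $a$ from $a'$, so it is one of $ay$, $a'y$, $y$. If $ay$ is such a bridge, then $a$ has degree 2 in $G$, since it is not a cut vertex. The same holds for $a'$. Delete the edge $aa'$ and those of $a,a'$ that have degree 2 in $G$. The result is bridgeless and has no new cut vertex outside $D$, so induction applies.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main2}.}
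Give the subgraph $H$ of Lemma \ref{small} a strong orientation. We extend it by the method of \cite{FM}. If a component of $G-V(H)$ is a single vertex, direct one of its edges in and another out. For any other component, take a spanning tree with color classes $A,B$. Direct the tree edges from $A$ to $B$, the spokes of $A$ away from $D$, and the spokes of $B$ towards $D$. Direct the remaining edges arbitrarily.

Every vertex outside $H$ now lies on a directed path or cycle with at most three arcs that starts and ends in $H$. Hence $sd(u,v)\le|E(H)|+6\le6\gamma+c$ for all $u,v$. \hfill$\blacksquare$

\section{Sharpness of the bounds}

\noindent\textbf{Proof of Theorem \ref{sharp}.}
In both $G_{\gamma,c}$ and $\Theta_\gamma$, the closed neighborhoods of $x_1,\dots,x_\gamma$ partition the vertex set. So the domination number is $\gamma$. The cut vertices of $G_{\gamma,c}$ are the $c$ vertices $a_i$, and $\Theta_\gamma$ is 2-connected.

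Consider a strong orientation of either graph with diameter less than $N$. Call the last $N$ vertices of an end fan at $x$ \emph{deep}. A path of length less than $N$ from a deep vertex can leave the fan only through $x$. Shortest directed paths between $x$ and the last vertex of the fan show that $x$ has a deep out-neighbor $u$ and a deep in-neighbor $v$. These satisfy $\partial(u,x)\ge2$ and $\partial(x,v)\ge2$. Consequently, if $x\ne x'$ both carry end fans, then
\begin{equation}\label{fan}
\text{the diameter is at least }\partial(x,x')+4.
\end{equation}

In $G_{\gamma,c}$, a path of length less than $N$ between $x_1$ and $x_\gamma$ cannot run along a whole linking fan. So it visits all $x_i$ and all cut vertices in order. It spends at least three edges between $x_i$ and $x_{i+1}$. In a link with a cut vertex it spends at least four, unless it uses the edge $x_ia_i$. Two such paths cannot both use this edge if they are edge-disjoint, or if they are directed paths in opposite directions. In either case their total length is at least $6(\gamma-1)+c$. By (\ref{fan}),
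$$\od(G_{\gamma,c})\ge3\gamma+1+\lceil c/2\rceil,$$
which is the bound of Theorem \ref{main} when $c\ge1$.

Next, in any strong orientation of $G_{\gamma,c}$, consider a strong subdigraph with fewer than $N$ arcs that contains the last vertices of both end fans. Its underlying graph has two edge-disjoint paths between these vertices. Together the paths use at least three edges to reach $x_1$, and at least three after $x_\gamma$. Hence $\osd(G_{\gamma,c})\ge6(\gamma-1)+c+6=6\gamma+c$.

It remains to show that $\od(\Theta_\gamma)\ge3\gamma+2$. The first and last edges of each $P_i$ form an edge cut. So they both point from $s$ towards $t$, or both point from $t$ towards $s$. After a reversal, we may assume that two of the paths point towards $t$ and the third, $P_k$, points towards $s$. The fans shorten no undirected distance along a path $P_i$. Therefore
$$\begin{aligned}
\partial(x_3,x_2)&\ge(3\gamma-7)+3+2&&\text{if }k=1,\\
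\partial(x_1,x_\gamma)&\ge2+3+(3\gamma-7)&&\text{if }k=2,\\
\partial(x_1,x_2)&\ge2+(3\gamma-5)+2&&\text{if }k=3.
\end{aligned}$$
Each right side is at least $3\gamma-2$, and (\ref{fan}) completes the proof. \hfill$\blacksquare$

\section{Concluding remarks}

Theorems \ref{main} and \ref{main2} show that the many cut vertices of the Kurz--L\"atsch graphs are unavoidable. For $\gamma\ge4$, a graph with domination number $\gamma$ and oriented diameter $\lceil\frac{7\gamma+1}{2}\rceil$ has at least $\gamma-2$ cut vertices outside each minimum dominating set. One with oriented strong diameter $7\gamma-1$ has at least $\gamma-1$.

Higher connectivity cannot lower the coefficient 3. Take a row of $3\gamma$ cliques of order $k$, and join consecutive cliques completely. This graph is $k$-connected, with domination number $\gamma$ and diameter $3\gamma-1$. The additive constant may still change, since the lower bound for $\Theta_\gamma$ relies on edge cuts of size two.

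\begin{pb}
Does every 3-connected graph $G$ satisfy $\od(G)\le3\gamma(G)+1$?
\end{pb}

\begin{thebibliography}{99}
\bibitem{A} J. Ai, Y. Chen, Y. Feng, H. Lei, J. Lin, Z. Ren, X. Wang and R. Zheng, An asymptotically tight bound on oriented diameter, arXiv:2610.09648 (2026).
\bibitem{CER} G. Chartrand, D. Erwin, M. Raines and P. Zhang, Strong distance in strong digraphs, J. Combin. Math. Combin. Comput. 31 (1999), 33--44.
\bibitem{CT} V. Chv\'atal and C. Thomassen, Distances in orientations of graphs, J. Combin. Theory Ser. B 24 (1978), 61--75.
\bibitem{DMR} P. Dankelmann, J. Morgan and E. Rivett-Carnac, The oriented diameter of graphs with given connected domination number and distance domination number, Graphs Combin. 40 (2024).
\bibitem{FM} F. V. Fomin, M. Matamala, E. Prisner and I. Rapaport, AT-free graphs: linear bounds for the oriented diameter, Discrete Appl. Math. 141 (2004), 135--148.
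\bibitem{K} A. Kotzig, On the theory of finite graphs with a linear factor II, Mat.-Fyz. \v{C}asopis Slovensk. Akad. Vied 9 (1959), 136--159.
\bibitem{KL} S. Kurz and M. L\"atsch, Bounds for the minimum oriented diameter, Discrete Math. Theor. Comput. Sci. 14 (2012), 109--142.
\bibitem{LEC} A. Lempel, S. Even and I. Cederbaum, An algorithm for planarity testing of graphs, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.
\bibitem{R} H. E. Robbins, A theorem on graphs, with an application to a problem of traffic control, Amer. Math. Monthly 46 (1939), 281--283.
\bibitem{WC} X. Wang and Y. Chen, Oriented diameter of graphs with given domination number, arXiv:2506.15997 (2025).
\end{thebibliography}

\end{document}
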